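\documentclass[11pt,oneside]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Rad}{\mathcal R}
\newcommand{\Err}{\mathcal E}
\newcommand{\dist}{\mathbf d}
\newcommand{\FGF}{\mathrm{FGF}}
\newcommand{\HG}{H_{\mathrm G}}
\newcommand{\HP}{H_{\mathrm P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Pic}{Pic}
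\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rem}{rem}

\title[Gamma lines and sharp thresholds for scars]{Beyond the ${\bf FGF(\frac12)}$ universality class: gamma lines and sharp thresholds for scars in random waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gass, Peccati and Stecconi proved that many observables of Berry's random wave on $\R^d$, averaged at a large scale $R$, have the same fractional Gaussian limit as a Poisson line process. We observe $M^d$ such averages at once, with $M$ growing with $R$, and measure distances in total variation after adding an arbitrarily weak Gaussian noise. We show that the wave is then described by a gamma process on the space of lines. For the square of the wave we find, in every dimension, the exact range of $M$ in which each infinitely divisible line model is accurate.

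In the plane, the Gaussian limit is accurate if and only if $M=o(R^{1/3})$, a Poisson line process with a universal intensity if and only if $M=o(R^{1/2})$, and the gamma process if and only if $M=o(R^{5/7})$. The first threshold, and the second up to a logarithm, also hold for critical points, level lines and excursion sets at every non-zero level. Planar random waves are therefore closer to Poisson lines than to their Gaussian limit, and a cubic statistic detects the difference.

\smallskip
\noindent{\bf Keywords}: Random waves; scars; Poisson line processes; gamma processes; fractional Gaussian fields; total variation.

\noindent{\bf AMS Classification}: 60G60, 60F05, 60D05, 60E07.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge2$ and let $\sigma$ be the uniform probability on $S^{d-1}$. {\bf Berry's random wave} \cite{Be} is the smooth centered Gaussian field $B$ on $\R^d$ with
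\[
\E[B(x)B(y)]=\int_{S^{d-1}}e^{i(x-y)\cdot\theta}\,\sigma(\mathrm d\theta).
\]
It solves $\Delta B+B=0$. Large planar samples of $B$ show long straight filaments, called {\bf scars}, first reported in \cite{OGH}.

Gass, Peccati and Stecconi \cite{GPS} studied scars through {\bf observables}, that is, random distributions measurable with respect to $B$. Their main result \cite[Theorem 2.4.1]{GPS} states that an observable dominated by a non-degenerate combination of the fields $\|\nabla^lB\|^2$ rescales to the {\bf fractional Gaussian field} $\FGF_{1/2}$. They show that a Poisson line process has the same limit. However, so do the excursion sets of a field studied by Beliaev and Hegde \cite{BH}, whose simulations show no scars. It is therefore suggested in \cite[Remark 2.4.4(i)]{GPS} that random waves and Poisson lines are close in some stronger sense, which would allow scars to be detected statistically.

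We prove such a statement, and we find exactly how far the $\FGF_{1/2}$ approximation extends. To do so, we regard an observable as a {\bf picture} with $M^d$ pixels of side $R$. The theorem of \cite{GPS} concerns fixed $M$. We let $M$ grow, and obtain the following results.

\begin{itemize}
\item[\bf(1)] The picture is close, in smoothed total variation, to that of a {\bf gamma process on the space of lines}. Theorem \ref{t:upper} gives an explicit bound for this and for other infinitely divisible line models. Its case $M=1$ contains the limit theorem of \cite{GPS}.
\item[\bf(2)] For $B^2$, the resulting condition on $M$ is {\bf necessary and sufficient}, for every line model and in every dimension (Theorem \ref{t:sharp}).
\item[\bf(3)] In the plane, if $R^{1/3}\ll M\ll\sqrt{R/\log R}$, no test separates the noisy picture of a non-degenerate local observable from that of a suitable {\bf Poisson line process}. In the same range, a sum over collinear triples of pixels separates it from $\FGF_{1/2}$ and from a field of Beliaev--Hegde type (Theorem \ref{t:local} and Remark \ref{r:scars}).
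\end{itemize}

\begin{remark}
\begin{itemize}
\item[(i)] Besides \cite{GPS}, the closest results are the central limit theorems of \cite{CL,MN,Ga,Gr}, which involve a fixed number of test functions. We know of no earlier non-Gaussian approximation or resolution threshold for these observables.
\item[(ii)] Several tools are borrowed. Traces of integral operators are used for random waves in \cite{CL}, and the leading term of our trace formula is a Euclidean analogue of Weinstein's theorem \cite{We}. The iterated integration by parts comes from \cite{NP}. The use of self-decomposability is familiar from Stein's method \cite{AH}. For smoothed total variation see \cite{GK}. Detection by a cubic statistic parallels the signed triangle test of \cite{BDER}. The expansion of two-point densities in Section \ref{s:local} follows \cite{Ga,GPS}.
\end{itemize}
\end{remark}

The next section states the results and indicates where they are proved.

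\section{Formal description of main results}

\subsection{Some conventions}
We write $\la x\ra=1+|x|$, and $\pi_\theta$ for the orthogonal projection onto $\theta^\perp$. Fix a real Schwartz function $\varphi$ and a noise level $\varepsilon>0$. We call $\varphi$ a {\bf pixel profile} if it is also nonnegative, compactly supported and not identically zero. For $R\ge2$ and an integer $M\ge1$, put
\[
\Lambda=\{0,\dots,M-1\}^d,\qquad\varphi^j=\varphi(\cdot-j),\qquad\varphi^j_R=\varphi^j(\cdot/R),\qquad h=R^{-(d-1)/2}.
\]
Limits are taken as $R\to\infty$ along a sequence, with $M=M(R)$. Constants in $\lesssim$ and $O(\cdot)$ never depend on $M$, $R$ or pixel indices. The symbol $O(R^{-\infty})$ means $O(R^{-K})$ for every $K$.

\begin{definition}
The {\bf picture} of a random distribution $X$ is the vector
\[
\Pic(X)=R^{-(d+1)/2}\big(X(\varphi_R^j)-\E X(\varphi_R^j)\big)_{j\in\Lambda}.
\]
With $N$ an independent standard Gaussian vector in $\R^\Lambda$, we set
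\[
\dist(X,X')=d_{\rm TV}\big(\Pic(X)+\varepsilon N,\ \Pic(X')+\varepsilon N\big).
\]
\end{definition}

Thus $\dist\to0$ means that no test distinguishes the two noisy pictures, and $\dist\to1$ means that some test does so with vanishing error. The distance $\dist$ is nondecreasing in $M$.

\subsection{The scaling models: line fields}
On lines $\ell=r+\R\theta$, with $\theta\in S^{d-1}$ and $r\in\theta^\perp$, we use the invariant measure $\lambda$ below, where $\mathrm d\theta$ is surface measure. We also need a constant $b$:
\[
\lambda(\mathrm d\ell)=\frac{\mathrm d\theta\dd r}{2(2\pi)^{d-1}},\qquad b=\frac{2(2\pi)^{d-1}}{|S^{d-1}|}.
\]
Let $\Rad\psi(\ell)=\int_\ell\psi$ be the X-ray transform. Given a finite positive measure $m$ on $\R$ with all moments finite, the {\bf line field} $H_m$ is the centered random distribution with
\begin{equation}\label{e:LK}
\log\E e^{iH_m(\psi)}=\iint\frac{e^{it\Rad\psi(\ell)}-1-it\Rad\psi(\ell)}{t^2}\,m(\mathrm dt)\,\lambda(\mathrm d\ell).
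\end{equation}
The integrand is extended by continuity at $t=0$. For $k\ge2$, the $k$th cumulant of $H_m(\psi)$ is $m_k\int(\Rad\psi)^k\dd\lambda$, where $m_k:=\int t^{k-2}m(\mathrm dt)$. In our theorems $m$ is a probability measure, so all the fields $H_m$ have the same covariance. The {\bf order} of $m$ is
\[
p=\inf\{k\ge3:\ m_k\ne(k-1)!\}.
\]
The main examples are the following.
\begin{itemize}
\item[--] $m=\delta_0$ gives a Gaussian field $\HG$ with covariance kernel $(2\pi|x-y|)^{1-d}$. This is a multiple of $\FGF_{1/2}$, and $p=3$.
\item[--] $m=\delta_w$, $w\neq0$, gives the centered length measure of a Poisson line process of intensity $\lambda/w^2$, multiplied by $w$. Here $p=3$ unless $w=2$, in which case $p=4$. We write $\HP=H_{\delta_2}$.
\item[--] $m=te^{-t}{\bf1}_{t>0}\dd t$ gives the {\bf gamma line field} $H_\Gamma$, in which lines are weighted by a gamma random measure with shape measure $\lambda$. This is the only case with $p=\infty$, since this $m$ is determined by its moments.
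\end{itemize}

\subsection{Main results}
Set $\Theta_\infty=0$ and
\[
S_k=\begin{cases}M^k,&k>d,\\ M^d\log(2M),&k=d,\\ M^d,&k<d,\end{cases}
\qquad\Theta_k=\frac{S_k}{R^{(k-2)(d-1)}},\qquad\Err=\frac{M^7}{R^{d+3}}+\frac{M^d}{R^4}.
\]
For a square-integrable observable $X$ and $c\in\R$, let
\[
\rem(X,c)=\E|\Pic(X-cB^2)|^2 .
\]
Our first result is proved in Section \ref{s:upper}.

\begin{theorem}\label{t:upper}
Let $d\ge2$, let $X$ be a square-integrable observable of $B$, and let $c\ne0$. For every probability measure $m$ of order $p$,
\[
\dist\Big(\frac X{bc},H_m\Big)^2\lesssim\Theta_p+\Err+\rem(X,c).
\]
\end{theorem}

\begin{remark}
The hypothesis of \cite[Theorem 2.4.1]{GPS} is that $X(\varphi_R^0)$ equals
$\sum_lc_l\int\varphi^0_R\|\nabla^lB\|^2$ up to a term of variance $o(R^{d+1})$, with $c=\sum c_l\ne0$. The Helmholtz equation gives $\|\nabla^lB\|^2=(1+\Delta/2)^lB^2$. Moving $\Delta$ onto the test function shows that $\sum c_l\|\nabla^lB\|^2$ has $\rem\lesssim M^d/R^4$. Hence $\rem(X,c)\to0$ for $M=1$. Taking $m=\delta_0$ and dividing out the characteristic function of the noise, we recover the convergence to $\FGF_{1/2}$.
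\end{remark}

The second result, proved in Section \ref{s:lower}, shows that the range given by Theorem \ref{t:upper} is optimal.

\begin{theorem}\label{t:sharp}
Let $d\ge2$, let $\varphi$ be a pixel profile, and let $m$ be a probability measure of order $p$. Then
\[
\dist(B^2/b,H_m)\to0\quad\text{if and only if}\quad\Theta_p+\Err\to0.
\]
If $\Theta_p+\Err\to\infty$, then $\dist(B^2/b,H_m)\to1$. In particular, the critical orders of magnitude of $M$ are as follows.
\[
\begin{array}{c|cccc}
&d=2&d=3&d=4&d\ge5\\ \hline
\HG&R^{1/3}&(R^2/\log R)^{1/3}&R^{3/4}&R^{4/d}\rule{0pt}{13pt}\\
\HP&R^{1/2}&R^{6/7}&R&R^{4/d}\\
H_\Gamma&R^{5/7}&R^{6/7}&R&R^{4/d}
\end{array}
\]
\end{theorem}

We now turn to geometric observables.

\begin{definition}
A {\bf local observable} is a random measure of one of two kinds:
\begin{itemize}
\item[--] $F((\partial^\alpha B(x))_{|\alpha|\le k})\dd x$, where $F$ is square-integrable and invariant under rotations of the jet;
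\item[--] one of the four observables of \cite{GPS}: the counting measure $X_1(u)$ of critical points above level $u$, the counting measure $X_2(u)$ of local maxima above $u$, the surface measure $X_3(u)$ on $\{B=u\}$, and the volume measure $X_4(u)$ on $\{B>u\}$.
\end{itemize}
Let $\alpha(s)$ be the intensity of the measure when $B$ is replaced by $sB$. We put $c(X)=\alpha'(1)/2$.
\end{definition}

We shall see that $c(X_l(u))\ne0$ exactly when $u\ne0$ for $l=1,3,4$, and exactly when $u>0$ for $l=2$. The next theorem is proved in Section \ref{s:local}.

\begin{theorem}\label{t:local}
Let $\varphi$ be a pixel profile. For a local observable $X$ with $c(X)\ne0$, write $\widehat X=X/(b\,c(X))$.
\begin{itemize}
\item[\bf(a)] Let $d=2$. Then $\dist(\widehat X,\HG)\to0$ if and only if $M=o(R^{1/3})$, and $\dist(\widehat X,\HG)\to1$ if $M/R^{1/3}\to\infty$.
\item[\bf(b)] Let $d=2$. Then $\dist(\widehat X,\HP)\to0$ if $M=o(\sqrt{R/\log R})$, and $\dist(\widehat X,\HP)\to1$ if $M/\sqrt{R\log R}\to\infty$.
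\item[\bf(c)] Let $d\ge3$ and $M=o(R^{1/d})$. Then $\dist(\widehat X,H_m)\to0$ for every probability measure $m$.
\item[\bf(d)] The exponent $1/d$ in {\bf(b)} and {\bf(c)} is optimal for this class. If $d\ge2$, $a>0$ and $M=\lfloor R^{(1+a)/d}\rfloor$ with $R\in\mathbb N$, there is such an $X$ for which $\dist(\widehat X,H_m)\not\to0$ for every $m$.
\end{itemize}
\end{theorem}

\begin{remark}\label{r:scars}
\begin{itemize}
\item[(i)] For $d=2$ we have $b=2$. Part {\bf(b)} then compares $X$ with Poisson lines of weight $4c(X)$ and {\bf mean length $1/8$ per unit area}. This intensity does not depend on $X$. Every other Poisson line field with the same covariance has order $3$, and the proof of {\bf(a)} shows that it fails at $M\asymp R^{1/3}$.
\item[(ii)] Let $g$ be the planar Gaussian field with spectral density $(2\pi|\xi|)^{-1}{\bf1}_{|\xi|<1}$, which is of the type considered in \cite{BH}. Up to $O(R^{-\infty})$, the covariance of $\Pic(g)$ is a multiple of that of $\Pic(\HG)$; see \eqref{e:cov} below. The covariance of $g$ is $O(\la x\ra^{-1})$, so the nonlinear part of ${\bf1}_{g>u}$ has covariance $O(\la x\ra^{-2})$. Its picture thus has mean square norm $O(M^2\log R/R)$. By \eqref{e:shift} below, a multiple of ${\bf1}_{g>u}$ stays $\dist$-close to $\HG$ for $M=o(\sqrt{R/\log R})$. In this range, part {\bf(a)} separates it from the observables of $B$ as soon as $M/R^{1/3}\to\infty$.
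\item[(iii)] Three questions are left open: the logarithmic gap in {\bf(b)}, the thresholds of the particular observables $X_l(u)$ for $d\ge3$, and whether the approximation results survive at $\varepsilon=0$. The detection results hold a fortiori without noise.
\end{itemize}
\end{remark}

\section{Further preliminary notions}

\subsection{Tensors and smoothing}
Tensors carry the Euclidean product $\la\cdot,\cdot\ra$ and norm $\|\cdot\|$. The $k$th cumulant tensor of a random vector $U$ is $\kappa_k(U)$. Throughout, $f$ denotes a function of the form $f(y)=\PP(y+\varepsilon N\in E)$ with $E\subset\R^\Lambda$ Borel, so that
\[
\dist(X,X')=\sup_f|\E f(\Pic X)-\E f(\Pic X')|.
\]
Let ${\rm He}_k$ be the $k$th Hermite tensor. Then $\nabla^kf(y)=\varepsilon^{-k}\E[{\bf1}_E(y+\varepsilon N){\rm He}_k(N)]$ and $\E\la\tau,{\rm He}_k(N)\ra^2\le k!\|\tau\|^2$. This gives the dimension-free bound
\begin{equation}\label{e:smooth}
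\|\nabla^kf(y)\|\le\sqrt{k!}\,\varepsilon^{-k}.
\end{equation}
In particular, for $X$ and $X'$ on the same probability space,
\begin{equation}\label{e:shift}
\dist(X,X')\le\varepsilon^{-1}\E|\Pic(X-X')|.
\end{equation}

\subsection{Sums over collinear pixels}
Put $v(\ell)=(\Rad\varphi^j(\ell))_{j\in\Lambda}$ and $\tau_k=\int v^{\otimes k}\dd\lambda$. By scaling,
\[
\kappa_k(\Pic H_m)=m_kh^{k-2}\tau_k .
\]
For a tuple $j=(j_1,\dots,j_k)$ of lattice points, define
\[
D(j)=\max_{2\le l\le k}\la j_l-j_{l-1}\ra,\qquad w_k(j)=\int_{S^{d-1}}\prod_{l=2}^k\la\pi_\theta(j_l-j_{l-1})\ra^{-2d}\dd\theta .
\]

\begin{lemma}\label{l:tubes}
For integers $k\ge2$ and $a\ge0$,
\[
w_k\lesssim D^{1-d},\qquad\sum_{\Lambda^k}w_k\lesssim M^{d+k-1},\qquad\sum_{\Lambda^k}D^aw_k^2\lesssim S_{k+a},\qquad|\tau_k(j)|\lesssim w_k(j).
\]
Moreover, $|v(\ell)|^2\lesssim M$ and $\int|v|^k\dd\lambda\lesssim M^{d+k/2-1}$.
\end{lemma}

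\begin{proof}
The first bound follows from $\int\la\pi_\theta x\ra^{-2d}\dd\theta\lesssim\la x\ra^{1-d}$. Next, the sum of $\la\pi_\theta x-r\ra^{-2d}$ over lattice points $|x|\le n$ is $O(n)$, uniformly in $\theta$ and $r$. Hence $\sum_{D\le n}w_k\lesssim M^dn^{k-1}$, which gives the second bound. It also gives
\[
\sum_{n/2<D\le n}D^aw_k^2\lesssim M^dn^{k+a-d},
\]
and summing over dyadic $n\lesssim M$ proves the third.

For every $K$ we have $|\Rad\varphi^j(r+\R\theta)|\lesssim\la r-\pi_\theta j\ra^{-K}$. Together with $\la x-y\ra\le\la r-x\ra\la r-y\ra$, this gives the bound on $\tau_k$. Summing its square over $j$ gives $|v|^2\lesssim M$. Finally, $\int|v|^2\dd\lambda=M^d\int(\Rad\varphi)^2\dd\lambda$.
\end{proof}

\subsection{Interpolation of line fields}

\begin{lemma}\label{l:path}
Let $m^s=m^0+\int_0^s\dot m^{s'}\dd s'$, $s\in[0,1]$, be positive measures, where $m^0$ and the signed measures $\dot m^s$ have absolute moments of each order bounded uniformly in $s$. Let $V_s=\Pic(H_{m^s})$. For every $n\ge2$, uniformly in $y$, $f$ and almost every $s$,
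\[
\frac{\mathrm d}{\mathrm ds}\E f(y+V_s)=\sum_{k=2}^n\frac{\dot m^s_k}{k!}h^{k-2}\big\la\tau_k,\E\nabla^kf(y+V_s)\big\ra+O\big(M^d(h^2M)^{(n-1)/2}\big).
\]
\end{lemma}

\begin{proof}
With $V=y+V_s$, the derivative equals
\[
\iint\E\big[f(V+thv)-f(V)-th\,v\cdot\nabla f(V)\big]\,\frac{\dot m^s(\mathrm dt)}{h^2t^2}\dd\lambda .
\]
Indeed, for a complex exponential in place of $f$ this follows from \eqref{e:LK}. After integration in $s$, the identity extends to $C_c^\infty$ by Fourier inversion, and then to $f$ by truncation. Now apply Taylor's formula. By \eqref{e:smooth}, the remainder is $O(h^{n-1}\int|v|^{n+1}\dd\lambda)$, and Lemma \ref{l:tubes} applies.
\end{proof}

\begin{proposition}\label{p:levy}
If $m$ is a probability measure of order $p$, then $\dist(H_m,H_\Gamma)^2\lesssim\Theta_p$.
\end{proposition}

\begin{proof}
We may assume $p<\infty$ and $\Theta_p\le1$. Since $S_p\gtrsim M^p$, this gives $h^2M\lesssim h^{4/p}$. Apply Lemma \ref{l:path} to the segment joining the two measures. The terms with $k<p$ vanish. By \eqref{e:smooth} and Lemma \ref{l:tubes}, the $k$th term is $O(\Theta_k^{1/2})$. For $k\ge p$ we have $\Theta_k\lesssim\Theta_p$, because $S_{k+1}\lesssim MS_k$. For $n$ large the remainder is $O(h^{p-2})$, which is also $O(\Theta_p^{1/2})$.
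\end{proof}

\section{Random waves and gamma lines: proof of Theorem \ref{t:upper}}\label{s:upper}

\subsection{A trace formula}
Write $B(x)=\xi(e_x)$, where $e_x(\theta)=e^{ix\cdot\theta}$ and $\xi$ is an isonormal process on the real Hilbert space of Hermitian functions in $L^2(\sigma)$. Then $Y:=\Pic(B^2/b)$ has coordinates
\[
Y_j=\tfrac12\big(\la\xi,A_j\xi\ra-\tr A_j\big),\qquad A_j=\frac2{bR^{(d+1)/2}}\int\varphi^j_R(x)\,\la\cdot,e_x\ra\,e_x\dd x .
\]
The operators $A_j$ are symmetric and of trace class. Define
\[
T_k(j)=\tfrac12\tr(A_{j_1}\cdots A_{j_k}).
\]
Diagonalizing linear combinations of the $A_j$ shows that $\kappa_k(Y)$ is $(k-1)!$ times the symmetrization of $T_k$. The tensors $T_2$ and $T_3$ are already symmetric. We write $\Phi(\zeta)=\int\varphi(x)e^{ix\cdot\zeta}\dd x$.

\begin{proposition}\label{p:trace}
For every $k\ge2$ there is a constant $C$ such that, with $D=D(j)$,
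\[
|T_k(j)-h^{k-2}\tau_k(j)|\lesssim h^{k-2}\Big(\frac DR\Big)^2\Big(1+\frac DR\Big)^Cw_k(j)+O(R^{-\infty}).
\]
\end{proposition}

\begin{proof}
The kernel of $A_j$ with respect to $\sigma$ is $\frac2{bh}\Phi(R(\theta-\theta'))e^{iRj\cdot(\theta-\theta')}$. Write the trace as an integral over $\theta_1=\theta,\theta_2,\dots,\theta_k$. Since $\Phi$ decays rapidly, the region where some $|\theta_l-\theta|\ge1/4$ contributes $O(R^{-\infty})$. Near $\theta$, use the coordinates
\[
R(\theta_l-\theta)=y_l-q_l\theta,\qquad y_l\in\theta^\perp,\quad q_l=R-\sqrt{R^2-|y_l|^2},
\]
with $y_1=y_{k+1}=0$. Let $\chi$ be smooth and radial, equal to $1$ on the ball of radius $1/4$ and supported in the ball of radius $1/2$. Set
\begin{align*}
\chi_R(y)&=\prod_{l=2}^k\chi(y_l/R)\,(1-|y_l|^2/R^2)^{-1/2},\\
a_s(\theta,y)&=\exp\Big(-is\sum_{l=2}^kq_l\,(j_l-j_{l-1})\cdot\theta\Big)\prod_{l=1}^k\Phi\big(y_l-y_{l+1}-s(q_l-q_{l+1})\theta\big),\\
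I_j(a)&=\frac1{2(2\pi)^{k(d-1)}}\int_{S^{d-1}}\int_{(\theta^\perp)^{k-1}}e^{i\sum_{l=2}^k(j_l-j_{l-1})\cdot y_l}\,a(\theta,y)\dd y\dd\theta .
\end{align*}
The change of variables gives $T_k(j)=h^{k-2}I_j(\chi_Ra_1)+O(R^{-\infty})$. Since $a_s(-\theta,y)=a_{-s}(\theta,y)$, we get
\begin{equation}\label{e:even}
T_k(j)=h^{k-2}I_j\Big(\chi_R\,\frac{a_1+a_{-1}}2\Big)+O(R^{-\infty}).
\end{equation}
The restriction of $\Phi$ to $\theta^\perp$ is the Fourier transform of $r\mapsto\Rad\varphi(r+\R\theta)$. Hence $I_j(a_0)=\tau_k(j)$.

Let $[a]=\sup_\theta\max_{|\alpha|\le2dk}\int|\partial_y^\alpha a|\dd y$. Integration by parts gives
\begin{equation}\label{e:ibp}
|I_j(a)|\lesssim[a]\,w_k(j).
\end{equation}
On the support of $\chi_R$, the function $q_l$ and all its derivatives are $O(\la y\ra^2/R)$. The argument of the $l$th factor $\Phi$ has norm at least $|y_l-y_{l+1}|$, so the product of these factors absorbs every power of $\la y\ra$. Therefore, for $|s|\le1$ and $n\le4$,
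\begin{equation}\label{e:amp}
[\chi_R\,\partial_s^na_s]\lesssim(D/R)^n(1+D/R)^C,\qquad[(\chi_R-1)a_0]\lesssim R^{-2}.
\end{equation}
Apply Taylor's formula in $s$ to \eqref{e:even}. The linear term cancels, and \eqref{e:ibp}--\eqref{e:amp} give the claim.
\end{proof}

\begin{corollary}\label{c:mismatch}
Let $M\le R^2$. Then $\|T_2-\tau_2\|_{\rm op}\lesssim R^{-2}$, so that $\|T_2-\tau_2\|^2\lesssim M^d/R^4$. For $k\ge3$,
\[
\|T_k-h^{k-2}\tau_k\|^2\lesssim(1+M/R)^C(h^2M)^{k-3}\,\Err .
\]
\end{corollary}

\begin{proof}
For $k\ge3$, Proposition \ref{p:trace} and Lemma \ref{l:tubes} give the bound $(1+M/R)^Ch^{2k-4}R^{-4}S_{k+4}$. It remains to use $S_{k+4}\le M^{k+4}+2M^d\log(2M)$.

For $k=2$, the measure $\sigma*\sigma$ has density proportional to $|\zeta|^{-1}(1-|\zeta|^2/4)^{(d-3)/2}$ on $|\zeta|<2$. Thus, for a constant $C_d>0$,
\begin{equation}\label{e:cov}
T_2(j,j')=C_d\int_{|\zeta|<2R}e^{i(j-j')\cdot\zeta}\,\frac{|\Phi(\zeta)|^2}{|\zeta|}\Big(1-\frac{|\zeta|^2}{4R^2}\Big)^{\frac{d-3}2}\dd\zeta .
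\end{equation}
By Proposition \ref{p:trace}, $\tau_2$ is given by the same formula with $R=\infty$. The region $|\zeta|>R$ contributes $O(R^{-\infty})$ to both. The rest of $T_2-\tau_2$ has entries $\int e^{i(j-j')\cdot\zeta}g(\zeta)\dd\zeta$ with $|g|\lesssim R^{-2}|\zeta||\Phi|^2$. The operator norm of such a Toeplitz matrix is at most $(2\pi)^d\sup_\zeta\sum_{n\in\Z^d}|g(\zeta+2\pi n)|$, which is $O(R^{-2})$.
\end{proof}

\subsection{End of the proof}
By \eqref{e:shift} and Proposition \ref{p:levy}, it suffices to prove $\dist(B^2/b,H_\Gamma)^2\lesssim\Err$. We may assume $\Err\le1$. Then $M\le R$ and $h^2M\le R^{-2/7}$.

Consider the positive measures $m^s=t(e^{-t}-e^{-t/s}){\bf1}_{t>0}\dd t$, for which $\dot m_k^s=-k!\,s^{k-1}$. Let $V_s=\Pic(H_{m^s})$ be independent of $Y$. The vectors $U_s=sY+V_s$ interpolate between $U_0=\Pic(H_\Gamma)$ and $U_1=Y$.

For $j\in\Lambda^k$, put $P_j=A_{j_k}\cdots A_{j_1}$ and $Z_k(j)=\frac12(\la\xi,P_j\xi\ra-\tr P_j)$, so that $Z_1=Y$. The gradient of $Y_{j'}$ with respect to $\xi$ is $A_{j'}\xi$. For smooth $g$ with bounded derivatives, Gaussian integration by parts therefore gives
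\[
\E[Z_k(j)g(Y)]=\sum_{j'\in\Lambda}\E\big[(T_{k+1}+Z_{k+1})(j,j')\,\partial_{j'}g(Y)\big].
\]
Iterating this identity, we obtain
\[
\E[Y\cdot\nabla f(U_s)]=\sum_{k=2}^ns^{k-1}\la T_k,\E\nabla^kf(U_s)\ra+s^{n-1}\E\la Z_n,\nabla^nf(U_s)\ra .
\]
By Proposition \ref{p:trace} and Lemma \ref{l:tubes},
\[
\E Z_n(j)^2\le\tfrac12\|P_j\|_{\rm HS}^2=T_{2n}(j_1,\dots,j_n,j_n,\dots,j_1)\lesssim h^{2n-2}w_n(j)+O(R^{-\infty}).
\]
Summing over $j$ gives $\E\|Z_n\|^2\lesssim M^d(h^2M)^{n-1}$. Adding the contribution of $V_s$ from Lemma \ref{l:path}, we find
\[
\frac{\mathrm d}{\mathrm ds}\E f(U_s)=\sum_{k=2}^ns^{k-1}\big\la T_k-h^{k-2}\tau_k,\E\nabla^kf(U_s)\big\ra+O\big(M^d(h^2M)^{(n-1)/2}\big).
\]
By \eqref{e:smooth} and Corollary \ref{c:mismatch}, the sum is $O(\Err^{1/2})$. For $n=7d+15$, the remainder is $O(R^{-2})$, hence also $O(\Err^{1/2})$. Integrating in $s$ proves Theorem \ref{t:upper}.\qed

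\section{Detection of scars: proof of Theorem \ref{t:sharp}}\label{s:lower}

\subsection{Polynomial tests}
Call a sequence of centered random vectors $U$, of varying dimension, {\bf tame} if for all $a,a'\ge1$,
\[
|\la\kappa_{a+a'}(U),x\otimes x'\ra|\lesssim\|x\|\,\|x'\|
\]
for all tensors $x,x'$ of orders $a,a'$. The {\bf Appell tensors} of $U$ (see \cite{GS}) are defined by the formal series
\[
e^{z\cdot y-K(z)}=\sum_{k\ge0}\frac1{k!}\la z^{\otimes k},W^U_k(y)\ra,\qquad K(z)=\sum_{k\ge2}\frac1{k!}\la\kappa_k(U),z^{\otimes k}\ra .
\]
For $k\ge1$, the tensor $W_k^U(U)$ is centered. The covariances of these tensors are generated by $\exp(K(z+z')-K(z)-K(z'))$. Thus $\E\la\tau,W_k^U(U)\ra^2$ is a sum over those partitions of two copies of $\{1,\dots,k\}$ in which every block meets both copies. Each summand has the form $\la\tau,\mathcal K\tau\ra$, where $\mathcal K$ is a tensor product of cumulants, each viewed as an operator from its indices in one copy to its indices in the other. For tame $U$ these operators are bounded, so
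\begin{equation}\label{e:appell}
\E\la\tau,W_k^U(U)\ra^2\lesssim\|\tau\|^2 .
\end{equation}

\begin{lemma}\label{l:test}
Let $U,U'$ be tame. Put $\Delta_k=\kappa_k(U')-\kappa_k(U)$ and $x_k=\|\Delta_k\|$.
\begin{itemize}
\item[(i)] If $x_2,\dots,x_{k-1}$ are bounded, then $\la\tau,W_k^U(U')\ra$ has variance $O(\|\tau\|^2)$ and mean $\la\tau,\Delta_k\ra+O(\|\tau\|\sum_{2\le l<k}x_l)$.
\item[(ii)] If $d_{\rm TV}(U,U')\to0$, then $x_k\to0$ for every $k$.
\item[(iii)] If $x_k\to\infty$ for some $k$, then $d_{\rm TV}(U,U')\to1$.
\end{itemize}
\end{lemma}

\begin{proof}
Comparing generating series shows that $W^U_k$ is the symmetrization of $\sum_l\binom klE_l\otimes W^{U'}_{k-l}$. Here $E_0=1$, $E_1=0$, and $E_l-\Delta_l$ is a sum of tensor products of $\Delta$'s of lower order. Applying \eqref{e:appell} to $U'$ gives (i).

Suppose a statistic has standard deviations $s,s'$ under the two laws, and means differing by $\mu$. The Cauchy--Schwarz inequality under a maximal coupling gives
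\[
\mu^2\le d_{\rm TV}(U,U')\,\big(\mu^2+(s+s')^2\big).
\]
Use the statistic $\la\Delta_k/x_k,W_k^U(\cdot)\ra$. With (i) and \eqref{e:appell}, this proves (ii) by induction on $k$. For (iii), every subsequence has a further subsequence along which some $x_k$ diverges while $x_2,\dots,x_{k-1}$ are bounded. Along it, $\mu\to\infty$ and $s+s'=O(1)$.
\end{proof}

\subsection{Removing low frequencies}
The pictures themselves are not tame, because their covariance has large eigenvalues at low frequencies. We remove these with a filter. Let the pixel profile $\varphi$ be supported in the ball $|x|\le\rho$, and fix an integer $A>10(4\rho+1)$. With ${\bf e}$ the first coordinate vector, define
\[
(Ly)_j=2y_j-y_{j+A{\bf e}}-y_{j-A{\bf e}}\qquad\text{for all $j$ with }j\pm A{\bf e}\in\Lambda .
\]
Then $\|L\|_{\rm op}\le4$. From now on,
\[
\tilde v=Lv,\qquad\tilde\tau_k=L^{\otimes k}\tau_k,\qquad U=L(Y+\varepsilon N),\qquad U'=L(\Pic H_m+\varepsilon N).
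\]

\begin{lemma}\label{l:tame}
If $\Err\le\log R$, then $U$ and $U'$ are tame, and $\|T_k-h^{k-2}\tau_k\|\to0$ for $k\ge4$.
\end{lemma}

\begin{proof}
For large $R$, the hypothesis gives $M\le R\log R$ and $h^2M\le R^{-1/4}$. The last claim then follows from Corollary \ref{c:mismatch}.

The filter multiplies the integrand of \eqref{e:cov} by $(2-2\cos A\zeta_1)^2$, which cancels the singularity at the origin. The Toeplitz bound gives $\|\tilde\tau_2\|_{\rm op}\lesssim1$. For a tensor $x$ of order $a$, apply Cauchy--Schwarz in all indices but one:
\begin{equation}\label{e:frame}
\int\la x,\tilde v^{\otimes a}\ra^2\dd\lambda\le\sup|\tilde v|^{2a-2}\,\|\tilde\tau_2\|_{\rm op}\|x\|^2\lesssim M^{a-1}\|x\|^2 .
\end{equation}
Hence $h^{k-2}|\la\tilde\tau_k,x\otimes x'\ra|\lesssim(h^2M)^{(k-2)/2}\|x\|\|x'\|$ for $k=a+a'$, and $U'$ is tame.

By Corollary \ref{c:mismatch} and the last claim, $\kappa_k(U)$ satisfies the required bounds for $k=2$ and $k\ge4$. These bounds give $\Var\la x,U\otimes U\ra\lesssim\|x\|^2$. Finally, $\la\kappa_3(U),x\otimes x'\ra$ is the covariance of $\la x,U\otimes U\ra$ and $x'\cdot U$, so the case $k=3$ follows from Cauchy--Schwarz.
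\end{proof}

\subsection{Lower bounds on cumulants}

\begin{lemma}\label{l:lower}
Let $M\to\infty$.
\begin{itemize}
\item[(i)] For every $k\ge3$, one has $\|\tilde\tau_k\|^2\gtrsim S_k$.
\item[(ii)] If $M=o(R)$, then $\|L^{\otimes3}(T_3-h\tau_3)\|^2\gtrsim M^7/R^{d+3}$.
\end{itemize}
\end{lemma}

\begin{proof}
{\it Step 1: almost collinear tuples.} Describe a tuple $j$ by
\[
j_k-j_1=ne,\quad|e|=1,\qquad j_l=j_1+t_lne+z_l,\quad z_l\perp e\quad(1<l<k).
\]
Fix a unit vector $e_0$ with rationally independent coordinates and $|\pi_{e_0}{\bf e}|>1/2$. Fix also $z_0\perp e_0$ with $|z_0|\le2\rho$, a small $r>0$ and a large $n_0$. Call $j$ {\it good} if $j_1\in[M/3,2M/3]^d$, $n_0\le n\le M/4$, and $e$, $t_l$, $z_l$ are within $r$ of $e_0$, $1/3$, $z_0$, respectively.

By Kronecker's theorem and compactness, there is a length such that every segment of that length and of direction $e_0$ passes within $r/4$ of $\Z^d$. The same holds with $r/2$ for all directions in a neighbourhood of $e_0$. For such directions, and for $n_0$ large, each inner point of a good tuple can be chosen in $\gtrsim n$ ways. Thus, for $2n_0\le n'\le M/4$,
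\begin{equation}\label{e:count}
\#\{\text{good }j:\ n'/2<n\le n'\}\gtrsim M^d(n')^{d+k-2}.
\end{equation}

{\it Step 2: the effect of the filter.} The $j$th entry of a filtered tensor is a combination of the entries at $(j_l+s_lA{\bf e})_l$, with $s\in\{0,\pm1\}^k$. Our tensors are translation invariant, so the constant sequences $s$ contribute $2^k+2(-1)^k\ge6$ times the $j$th entry.

Let $j$ be good and $s$ non-constant. As $t_l$ is close to $1/3$, there is an inner index $l$ for which $\beta=s_l-(1-t_l)s_1-t_ls_k$ satisfies $|\beta|\ge1/5$. The shifted tuple has parameters $e'=e+O(1/n)$, $t_l'=t_l+O(1/n)$ and $z'_l=\pi_{e'}(z_l+\beta A{\bf e})$. Therefore
\begin{equation}\label{e:far}
|z_l'|\ge A/10-(2\rho+1)>2\rho .
\end{equation}

{\it Step 3: proof of (i).} Take $z_0=0$. By \eqref{e:far}, no line meets the supports of all the shifted pixels, so $\tilde\tau_k(j)\ge6\tau_k(j)$ for good $j$. Choose $r$ so that $\varphi$ is bounded below by a positive constant on a ball of centre $x_0$ and radius $3r$. The lines passing within $r$ of both $j_1+x_0$ and $j_k+x_0$ have measure $\gtrsim n^{1-d}$, and they pass within $2r$ of every $j_l+x_0$. Since $\varphi\ge0$, we get $\tau_k(j)\gtrsim n^{1-d}$. Summing \eqref{e:count} over dyadic $n'$ gives
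\[
\|\tilde\tau_k\|^2\gtrsim M^d\sum_{n'}(n')^{k-d}\gtrsim S_k .
\]

{\it Step 4: proof of (ii).} Let $k=3$ and write $t=t_2$, $z=z_2$. Suppose that $t\in[1/4,1/2]$, that $z$ is bounded, and that $n\to\infty$ with $n=o(R)$. Expand \eqref{e:even} to fourth order in $s$, using \eqref{e:amp} and $q_l=|y_l|^2/(2R)+O(|y_l|^4/R^3)$. With $Q=\sum_{l=2}^3|y_l|^2(j_l-j_{l-1})\cdot\theta$, we get
\[
\Big[\chi_R\frac{a_1+a_{-1}}2-a_0+\frac{Q^2a_0}{8R^2}\Big]\lesssim\frac n{R^2}+\frac{n^4}{R^4}.
\]
By \eqref{e:ibp},
\[
(T_3-h\tau_3)(j)=-\frac h{8R^2}\big(I_j(Q^2a_0)+o(n^{3-d})\big).
\]
The $y$-integral in $I_j(Q^2a_0)$ is $O(n^2\la n\pi_\theta e\ra^{-2d})$, again by integration by parts. We may therefore substitute $\theta=\pm(e+\omega/n)/|e+\omega/n|$, with $\omega\in e^\perp$, and pass to the limit. The phase tends to $z\cdot(y_2-y_3)-\omega\cdot(ty_2+(1-t)y_3)$, and $Q^2/n^2$ tends to $(t|y_2|^2+(1-t)|y_3|^2)^2$. By Fourier inversion, the integral over $\omega$ imposes $y_2=(1-t)\eta$ and $y_3=-t\eta$ with $\eta\in e^\perp$. Hence, uniformly in the parameters and for a constant $C_d'>0$,
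\[
(T_3-h\tau_3)(j)=-C_d'\,hR^{-2}n^{3-d}\big(G(t,z,e)+o(1)\big),
\]
where
\[
G(t,z,e)=t^2(1-t)^2\int_{e^\perp}e^{iz\cdot\eta}\,|\eta|^4\,\Phi(-(1-t)\eta)\,\Phi(\eta)\,\Phi(-t\eta)\dd\eta .
\]
The function $G$ is continuous. The product of the three factors $\Phi$ is the Fourier transform of a function supported in the ball of radius $2\rho$, so $G=0$ for $|z|>2\rho$. Since $\Phi(0)\ne0$, there is $z_0$ with $G(1/3,z_0,e_0)\ne0$. Use this $z_0$ and a small $r$ in Step 1, and keep the good tuples with $n>M/8$. By \eqref{e:far}, the non-constant shifts contribute only to the error term. The filtered entries thus have size $\gtrsim hR^{-2}M^{3-d}$. By \eqref{e:count} there are $\gtrsim M^{2d+1}$ of them, which proves (ii).
\end{proof}

\subsection{End of the proof}
Put $\Theta=\Theta_p+\Err$. If $\Theta\to0$, then $\dist\to0$ by Theorem \ref{t:upper}. For the other two assertions we may pass to subsequences and assume $\Theta\gtrsim1$.

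The quantity $\Theta$ tends to $0$ for fixed $M$, and it grows by a bounded factor when $M$ increases by one. Since $\dist$ is monotone in $M$, we may decrease $M$ so that $\Theta\le\log R$, while preserving $\Theta\gtrsim1$ or $\Theta\to\infty$. Then $M\to\infty$, and $U,U'$ are tame. We have $\dist\ge d_{\rm TV}(U,U')$. By Lemma \ref{l:test}, it suffices to find $k$ such that $x_k\gtrsim1$, with $x_k\to\infty$ if $\Theta\to\infty$. Along a further subsequence, one of the following cases holds.

{\it Case 1: $\Err=o(\Theta_p)$.} Here $\|T_p-h^{p-2}\tau_p\|^2=o(\Theta_p)$. For $p\ge4$ this follows from Lemma \ref{l:tame}. For $p=3$ it follows from Corollary \ref{c:mismatch}, because $\Theta_3\le\log R$ forces $M\le R$. Since $m_p\ne(p-1)!$, Lemma \ref{l:lower}(i) gives $x_p^2\gtrsim\Theta_p\asymp\Theta$.

{\it Case 2: $\Err\asymp\Theta$ and $d\le3$.} Here $M=o(R)$, so $\Err\sim M^7/R^{d+3}=o(\Theta_3)$. This forces $p>3$, that is, $m_3=2$. Lemma \ref{l:lower}(ii) gives $x_3^2\gtrsim\Theta$.

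{\it Case 3: $\Err\asymp\Theta$ and $d\ge4$.} By \eqref{e:cov}, the diagonal entries of $L^{\otimes2}(\tau_2-T_2)$ are $\gtrsim R^{-2}$. Hence $x_2^2\gtrsim M^d/R^4$. This suffices, since $\Err=(M/R)^7+(M/R)^4$ for $d=4$ and $\Err=M^d/R^4+o(1)$ for $d\ge5$.\qed

\section{Local observables: proof of Theorem \ref{t:local}}\label{s:local}

\subsection{Replacement by the square of the wave}
The next statement sharpens the remainder estimates of \cite[Section 4]{GPS}. On the sphere, a related formula for the second chaos in terms of the mean appears in \cite{GKF}.

\begin{proposition}\label{p:rem}
For every local observable $X$,
\[
\rem(X,c(X))\lesssim\begin{cases}M^2\log R/R,&d=2,\\ M^d/R,&d\ge3.\end{cases}
\]
\end{proposition}

\begin{proof}
Let $X'=X-c(X)B^2$. Choose linear coordinates $J(x)\in\R^n$ on a sufficiently long jet of $B$ at $x$, so that $J(x)$ is standard Gaussian, with density $\gamma$. The matrix $\Omega=\E[J(x)J(y)^T]$ is $O(\la x-y\ra^{-(d-1)/2})$. Let $\gamma_\Omega$ be the density of $(J(x),J(y))$, which exists when $|x-y|$ is large.

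We use two facts. They are immediate for observables of the first kind. For the others they follow from the Kac--Rice formulae \cite[Chapter 6]{AW}; see \cite[Sections 4.3--4.4]{GPS} for critical points. First, the total variation of $X'$ on a unit cube has a finite second moment. Second, there is a signed measure $F$ on $\R^n$, with $\int e^{-|w|^2/3}|F|(\mathrm dw)<\infty$, such that $X'$ has intensity $\int\gamma\dd F$ and, for $|x-y|$ large, two-point density $\iint\gamma_\Omega\dd F\dd F$. For example, $X_1(u)$ contributes $\delta_0(\nabla B)|\det\nabla^2B|{\bf1}_{B>u}\dd w$ to $F$.

For small $\Omega$, the derivatives of $\gamma_\Omega(w,w')$ in $\Omega$ are $O(e^{-(|w|^2+|w'|^2)/3})$. Taylor's and Mehler's formulae therefore give
\[
\iint\gamma_\Omega\dd F\dd F=\sum_{q=0}^3\E\big[F_q(J(x))F_q(J(y))\big]+O(\|\Omega\|^4),\qquad F_q=\frac1{q!}\Big\la\int{\rm He}_q\,\gamma\dd F,\ {\rm He}_q\Big\ra .
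\]
Let $\psi=\varphi^0_R$. By stationarity, pairs $(x,y)$ at bounded distance contribute $O(R^d)$ to each variance below. So
\[
\Var X'(\psi)\lesssim R^d+\iint\frac{|\psi(x)\psi(y)|}{\la x-y\ra^{2(d-1)}}\dd x\dd y+\sum_{q=1}^3\Var\int\psi\,F_q(J).
\]
The double integral is $O(R^2\log R)$ for $d=2$, and $O(R^d)$ otherwise.

The spectral measure of $F_q(J)$ is bounded by a multiple of $\sigma^{*q}$. The term $q=1$ is thus $O(R^{-\infty})$. The density of $\sigma*\sigma$ is bounded on $\frac12\le|\zeta|\le\frac32$, so $\sigma^{*3}$ has a bounded density on $|\zeta|\le\frac12$. The term $q=3$ is thus $O(R^d)$.

Finally, $F_2(J(x))$ is a centered quadratic form in $\xi$ with kernel $g(\theta,\theta')e^{ix\cdot(\theta-\theta')}$, for a polynomial $g$. By rotation invariance, $g(\theta,\theta)$ is constant, so it equals the trace of the form. This trace is $\frac12\int(|w|^2-n)\gamma\dd F$. That is half the derivative at $s=1$ of the intensity of $X'$ under $B\mapsto sB$, which vanishes by the definition of $c(X)$. Hence $|g(\theta,\theta')|\lesssim|\theta-\theta'|$, and the term $q=2$ is at most a multiple of
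\[
R^{2d}\iint|\Phi(R(\theta-\theta'))|^2\,|\theta-\theta'|^2\,\sigma(\mathrm d\theta)\sigma(\mathrm d\theta')\lesssim R^{d-1}.
\]
Since $\rem(X,c(X))=M^dR^{-d-1}\Var X'(\psi)$, the proof is complete.
\end{proof}

\begin{remark}
If $\alpha_l(u)$ is the intensity of $X_l(u)$, then $c(X_l(u))=-u\alpha_l'(u)/2$. Both $\alpha_3$ and $-\alpha_4'$ are positive multiples of $e^{-u^2/2}$. Given $B=u$, the Hessian is $-(u/d)\,{\rm Id}$ plus a Gaussian matrix with full support among traceless symmetric matrices, independent of $\nabla B$. The Kac--Rice formula thus gives $\alpha_1'(u)<0$ for all $u$, and $\alpha_2'(u)\ne0$ exactly when $u>0$. This identifies the levels at which $c(X_l(u))\ne0$.
\end{remark}

\subsection{Parts (a), (b) and (c)}
All the assertions of convergence to zero follow from Theorem \ref{t:upper} and Proposition \ref{p:rem}. For the rest of {\bf(a)}, monotonicity lets us assume $M\le R^{2/5}$. Then $\dist(\widehat X,B^2/b)\to0$ by \eqref{e:shift}, and Theorem \ref{t:sharp} applies.

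It remains to prove the second assertion of {\bf(b)}. In that range the remainder is not small, but the quartic test withstands it. Let $m=\delta_2$ and $\mu=M^2/R$, so that $\mu/\log R\to\infty$. By monotonicity we may assume $\mu\le\log^2R$. The filtered noisy picture of $\widehat X$ is $U+Z$, where $\E|Z|^2\lesssim\mu\log R=o(\mu^2)$.

Let $\tau=h^2\tilde\tau_4$ and $P=\la\tau,W_4^U(\cdot)\ra$. Lemmas \ref{l:tubes} and \ref{l:lower} give $\|\tau\|\asymp\mu$. Corollary \ref{c:mismatch} gives $x_2,x_3\to0$ and $\|\Delta_4+2\tau\|\to0$. By \eqref{e:appell} and Lemma \ref{l:test}(i),
\[
P(U)=O_\PP(\mu),\qquad P(U')=-2\|\tau\|^2+O_\PP(\mu).
\]
It suffices to show that $P(U+Z)-P(U)=o_\PP(\mu^2)$. The generating series gives
\[
P(U+Z)-P(U)=\sum_{q=1}^4\binom4q\big\la\tau,Z^{\otimes q}\otimes W^U_{4-q}(U)\big\ra .
\]
Applying \eqref{e:appell} to each slice of $\tau$ shows that the term $q=1$ is $O_\PP(\mu|Z|)=o_\PP(\mu^2)$. For $q\ge2$ and $l=4-q$, the scalar product equals
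\[
h^2\int(\tilde v\cdot Z)^q\,\la\tilde v^{\otimes l},W_l^U(U)\ra\dd\lambda .
\]
By \eqref{e:frame} and $|\tilde v|^2\lesssim M$, we have $\int|\tilde v\cdot Z|^s\dd\lambda\lesssim M^{s/2-1}|Z|^s$ for $s\ge2$. This bounds the term $q=4$ by a multiple of $h^2M|Z|^4$. For $l=1,2$, tameness gives
\[
\E\int\la\tilde v^{\otimes l},W_l^U(U)\ra^4\dd\lambda\lesssim\int|\tilde v|^{4l}\dd\lambda\lesssim M^{2l+1}.
\]
H\"older's inequality with exponents $4/3$ and $4$ then bounds the terms $q=2,3$ by $O_\PP(h^2M^{3/2}|Z|^q)$. Now $h^2M^{3/2}\le R^{-1/4}\log^2R$ and $|Z|=O_\PP(\log^2R)$. The terms with $q\ge2$ therefore tend to zero in probability.\qed

\subsection{Part (d)}
Let $\gamma$ be the standard Gaussian law on $\R$. For $F\in L^2(\gamma)$, set $\Psi_R(F)=R^{-a/4}\Pic(F(B))$, viewed as a random vector with the maximum norm. The coordinates of $N$, of $\Pic(H_m)$ and of $Y$ are bounded in every $L^k$, because their cumulants are. Their maxima are thus $o_\PP(R^{a/4})$.

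Suppose that {\bf(d)} is false. One of $F(B)$ and $F(B)+B^2$ has $c\ne0$, so $\Psi_R(F)\to0$ in probability for every $F$. Each $\Psi_R$ is linear and continuous for convergence in probability. By the Banach--Steinhaus theorem \cite[Theorem 2.6]{Ru}, the $\Psi_R$ are equicontinuous. So $\Psi_R(F_R)$ is bounded in probability whenever $\|F_R\|_{L^2(\gamma)}=1$.

To contradict this, let $V=(MR)^d\asymp R^{d+1+a}$ and fix a small $\eta>0$. Put
\[
u=\sqrt{2(1-2\eta)\log V},\qquad F_R=\gamma((u,\infty))^{-1/2}\,{\bf1}_{(u,\infty)} .
\]
Note that $\gamma((u,\infty))\le V^{-1+2\eta}$. Choose $\gtrsim V$ points at mutual distance at least a large constant $K$, each the centre of a unit ball on which some $\varphi^j_R$ is $\gtrsim1$. The correlations of $B$ between these points are small when $K$ is large. By Slepian's inequality, $B$ exceeds $\sqrt{2(1-\eta)\log V}$ at one of them with probability tending to one. Also, $|\nabla B|\lesssim\sqrt{\log V}$ on all these balls with probability tending to one. On these events, $B>u$ on a ball of radius $\gtrsim1$ about that point. Since $\varphi$ and $F_R$ are nonnegative, some coordinate of $\Pic(F_R(B))$ is at least
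\[
R^{-(d+1)/2}\big(C^{-1}V^{1/2-\eta}-CR^dV^{-1/2+\eta}\big)\gtrsim R^{a/2-\eta(d+1+a)}.
\]
For small $\eta$ this is much larger than $R^{a/4}$, a contradiction.\qed

\begin{thebibliography}{99}
\bibitem{AH} B. Arras and C. Houdr\'e, {\it On Stein's Method for Infinitely Divisible Laws with Finite First Moment}, Springer, 2019.
\bibitem{AW} J.-M. Aza\"is and M. Wschebor, {\it Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009.
\bibitem{BH} D. Beliaev and A. Hegde, preprint (2026), as described in \cite[Remark 2.4.4(i)]{GPS}.
\bibitem{Be} M. V. Berry, Regular and irregular semiclassical wavefunctions, {\it J. Phys. A} 10 (1977).
\bibitem{BDER} S. Bubeck, J. Ding, R. Eldan and M. R\'acz, Testing for high-dimensional geometry in random graphs, {\it Random Structures Algorithms} 49 (2016).
\bibitem{CL} M. de Courcy-Ireland and M. Lemm, A central limit theorem for integrals of random waves, arXiv:1903.06558.
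\bibitem{Ga} L. Gass, Spectral criteria for the asymptotics of local functionals of Gaussian fields and their application to nodal volumes and critical points, arXiv:2501.07356.
\bibitem{GPS} L. Gass, G. Peccati and M. Stecconi, Scars in random waves and the $\FGF(\frac12)$ universality class, arXiv:2606.07842.
\bibitem{GS} L. Giraitis and D. Surgailis, Multivariate Appell polynomials and the central limit theorem, in {\it Dependence in Probability and Statistics}, Birkh\"auser, 1986.
\bibitem{GK} Z. Goldfeld and K. Kato, Limit distribution for smooth total variation and $\chi^2$-divergence in high dimensions, arXiv:2002.01013.
\bibitem{Gr} F. Grotto, The missing central limit theorems for local functionals of Berry's random wave model, arXiv:2606.06489.
\bibitem{MN} L. Maini and I. Nourdin, Spectral central limit theorem for additive functionals of isotropic and stationary Gaussian fields, arXiv:2206.14458.
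\bibitem{NP} I. Nourdin and G. Peccati, Cumulants on the Wiener space, {\it J. Funct. Anal.} 258 (2010).
\bibitem{OGH} P. O'Connor, J. Gehlen and E. J. Heller, Properties of random superpositions of plane waves, {\it Phys. Rev. Lett.} 58 (1987).
\bibitem{Ru} W. Rudin, {\it Functional Analysis}, 2nd ed., McGraw-Hill, 1991.
\bibitem{We} A. Weinstein, Asymptotics of eigenvalue clusters for the Laplacian plus a potential, {\it Duke Math. J.} 44 (1977).
\bibitem{GKF} {\it Second-order Gaussian kinematic formulas for random eigenfunctions}, arXiv:2612.36792.
\end{thebibliography}

\end{document}
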